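\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\tr}{tr}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\cW}{\mathcal W}
\newcommand{\cV}{\mathcal V}
\newcommand{\cI}{\mathcal I}

\title[Critical Besov embeddings: a short proof]{Approximation numbers of critical Besov embeddings: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Guo's theorem that the approximation numbers of a critical Besov
embedding on a bounded Lipschitz domain have order $N^{-1/2}(\log(e+N))^\Gamma$, with an
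explicit exponent $\Gamma$. The proof covers the whole parameter range, including indices
below one and infinite indices. Its main step is a greedy choice of rows or columns of the
error matrix, orthogonalized within each level. This step uses only linear algebra. It
replaces the row estimate, the column estimate and the theorem on products of octahedra on
which the original lower bounds rest. The upper bounds follow from one Gaussian estimate at
one pair of fine indices.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

For $p_1<2<p_2$, the approximation numbers of a compact Besov embedding obey one of two power
laws, according to the size of the smoothness gap. Vyb\'iral~\cite[Section~5]{Vyb} pointed out
that their order was unknown at the gap that separates the two laws. Guo~\cite{Guo} recently
found this order for all fine indices. The purpose of this paper is to prove his theorem by a
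much shorter argument.

The approximation numbers of a bounded linear map $T$ between quasi-Banach spaces are
\[
 a_N(T)=\inf\{\|T-A\|:A\text{ bounded and linear},\ \rank A<N\},\qquad N\ge1 .
\]
We write $u_+=\max\{u,0\}$ and $1/\infty=0$. The conjugate exponent of $p\ge1$ is $p'$, and
$p'=\infty$ for $p<1$.

\begin{theorem}[{Guo~\cite[Theorem~1.1]{Guo}}]\label{thm:main}
Let $d\ge1$, $0<p_1<2<p_2\le\infty$ and $0<q_1,q_2\le\infty$, and let $s_1,s_2\in\mathbb R$ satisfy
\begin{equation}\label{eq:critical}
 s_1-s_2=d\max\Big\{\frac1{p_1},1-\frac1{p_2}\Big\}>d\Big(\frac1{p_1}-\frac1{p_2}\Big).
\end{equation}
Then $r=\min\{p_1',p_2\}$ lies in $(2,\infty)$. On every nonempty bounded Lipschitz domain
$\Omega\subset\mathbb R^d$, the embedding
$I_\Omega:B^{s_1}_{p_1,q_1}(\Omega)\to B^{s_2}_{p_2,q_2}(\Omega)$ is compact and
\[
 a_N(I_\Omega)\asymp N^{-1/2}\bigl(\log(e+N)\bigr)^\Gamma,\qquad N\ge1,
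\]
with constants independent of $N$, where
\begin{equation}\label{eq:Gamma}
\Gamma=\begin{cases}
 \frac12+\frac1{q_2}-\frac1{q_1},&q_1\ge q_2,\\[4pt]
 \frac12,&q_1<q_2,\quad p_1'=p_2,\\[4pt]
 \min\big\{\frac12,\big(1-\frac1{q_1}\big)_++\big(\frac1{q_2}-\frac12\big)_+\big\},
   &q_1<q_2,\quad p_1'<p_2,\\[4pt]
 \min\big\{\frac12,\frac1{q_2}+\big(\frac12-\frac1{q_1}\big)_+\big\},
   &q_1<q_2,\quad p_2<p_1'.
\end{cases}
\end{equation}
\end{theorem}

The equality in~\eqref{eq:critical} can be rewritten as
\begin{equation}\label{eq:gap}
 s_1-s_2-\frac d{p_1}+\frac d{p_2}=d\max\Big\{\frac1{p_2},1-\frac1{p_1}\Big\}=\frac dr .
\end{equation}
The strict inequality in~\eqref{eq:critical} therefore means that $r<\infty$, and $r>2$ because
$p_1<2<p_2$.

\subsection{Earlier results and the proof}

Wavelets turn $I_\Omega$ into a diagonal map on a mixed-norm sequence space, in which about
$\log N$ levels matter. The order for a single level is due to Gluskin~\cite{Glu}.
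Malykhin~\cite{Mal} treated a critical problem with many levels, the Kolmogorov widths of
$B^1_{1,\theta}$ in $L_q$. We refer to~\cite{Guo} for further history.

The only earlier proof of Theorem~\ref{thm:main} known to us is that of~\cite{Guo}. Its lower
bounds have three main ingredients. A row estimate is proved by K\"onig's theorem, a convex
minimax problem and truncated Gaussian test vectors. A separate column estimate is proved by
K\"onig's theorem and moment inequalities. The third ingredient is Malykhin's lower bound for
widths of products of octahedra~\cite{Mal}.

Lemma~\ref{lem:select} takes the place of all three. In~\cite{Guo}, the rank--trace inequality
is applied once, after a Hilbert--Schmidt bound has been established for a large submatrix of
the error. We apply it repeatedly, and each time extract just one long row or column. A signed
sum of the resulting vectors has a large error on a fixed proportion of the levels. This
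conclusion does not involve the fine indices, so indices below one need no separate treatment.

The rule for excluding levels in Lemma~\ref{lem:select} is the one used by Malykhin and
Ryutin~\cite{MR} for the width of a product of octahedra in $\ell_{2,1}$: a block is closed once
it has been used or has accumulated too much mass. They control the final signed sum by a
vector-balancing theorem. Here the number of levels is much smaller than $\sqrt N$. We can
therefore make the vectors orthogonal inside every block, and no balancing is needed.

The other ideas come from~\cite{Guo} and are proved again below. They are the weighted
rank--trace inequality, its application to the case $p_1'=p_2$, and Gaussian approximation on
groups of levels. We shorten the last of these by proving it only for $(q_1,q_2)=(2,\infty)$ and
finite inner indices, which turns out to suffice. The passage to domains is the usual one;
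compare~\cite[Section~2.4]{Vyb}. We quote without proof only Chevet's inequality
(Section~\ref{sec:upper}) and three standard facts on Besov spaces (Section~\ref{sec:final}).

\section{The normalized sequence problem}\label{sec:seq}

The spaces $B^s_{p,q}(\mathbb R^d)$ are the usual inhomogeneous Besov spaces~\cite{Tri83}, and
$B^s_{p,q}(\Omega)$ consists of the restrictions of their elements, with the quotient
quasi-norm. Scalars may be real or complex. Inner products are linear in the first variable.
Put $\Lambda_N=\log(e+N)$. Implicit constants depend only on the fixed parameters. We use freely
the inequality $a_N(T_1TT_2)\le\|T_1\|a_N(T)\|T_2\|$ and H\"older's inequality in the form
\begin{equation}\label{eq:holder}
 \|z\|_u\le n^{(1/u-1/v)_+}\|z\|_v,\qquad z\in\mathbb C^n,\quad 0<u,v\le\infty .
\end{equation}

For $j\ge0$, let $\cI_j$ be disjoint sets of $m_j=2^{jd}$ coordinates. We call $j$ the
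\emph{level} of these coordinates, and denote the coordinate vectors by $e_i$. The space
$\ell_q(\ell_p)$ consists of all $x=(x_j)_{j\ge0}$, with $x_j$ indexed by $\cI_j$, for which
\[
 \|x\|_{p,q}=\big\|(\|x_j\|_p)_{j\ge0}\big\|_q<\infty .
\]
Let $P_j$ be the projection onto level $j$, let $P_S=\sum_{j\in S}P_j$, and let
$M^tx=(m_j^tx_j)_j$. With the indices of Theorem~\ref{thm:main}, the map to be studied is
\[
 D=M^{-1/r}:\ell_{q_1}(\ell_{p_1})\longrightarrow\ell_{q_2}(\ell_{p_2}).
\]
Note that $p_1\le r'$ and $r\le p_2$, with equality in at least one place. For finite $S$, we
write $H_S$ for the range of $P_S$ and $D_S$ for $D$ acting on $H_S$. Then
$a_N(D)\ge a_N(D_S)$. For $T\ge1$,
\begin{equation}\label{eq:tail}
 \|DP_{\{j:m_j>T\}}\|\le\big\|(m_j^{-1/r})_{m_j>T}\big\|_{q_2}\lesssim T^{-1/r},
\end{equation}
so $D$ is compact. Since $a_N(D)$ is nonincreasing and at most $\|D\|$, it suffices to prove
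each estimate for large $N$.

Two exponents will occur. The first is $\Gamma_0=\frac12+\frac1{q_2}-\frac1{q_1}$. The second is
defined when $p_1'\ne p_2$:
\begin{equation}\label{eq:Gamma1}
\Gamma_1=\begin{cases}
 \big(1-\frac1{q_1}\big)_++\big(\frac1{q_2}-\frac12\big)_+
  =\max\big\{\Gamma_0,0,1-\frac1{q_1},\frac1{q_2}-\frac12\big\},&p_1'<p_2,\\[4pt]
 \frac1{q_2}+\big(\frac12-\frac1{q_1}\big)_+=\max\big\{\Gamma_0,\frac1{q_2}\big\},&p_2<p_1'.
\end{cases}
\end{equation}

For the lower bounds, fix $1<\theta<r/2$ and consider, as in~\cite{Mal}, a window
\[
 \cW=\{j:N\le m_j\le N^\theta\},\qquad L=|\cW|\asymp\Lambda_N .
\]
We take $N$ so large that $16\le L\le\sqrt N$. A matrix $E$ on $H_\cW$ is called a
\emph{small error} if
\begin{equation}\label{eq:small}
 \rank(D_\cW-E)<N,\qquad
 \varepsilon:=\|E:\ell_{q_1}(\ell_{p_1})\to\ell_{q_2}(\ell_{p_2})\|\le N^{-\theta/r}L^{-2}.
\end{equation}
Since $\theta/r<1/2$, the last quantity exceeds $N^{-1/2}L^c$ for any fixed $c$ and large $N$.
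To prove $a_N(D)\gtrsim N^{-1/2}\Lambda_N^c$, it is thus enough to show that
$\varepsilon\gtrsim N^{-1/2}L^c$ for every small error.

The entries of a small error have modulus at most $\varepsilon$, so
\begin{equation}\label{eq:diag}
 \sum_{j\in\cW}\sum_{i\in\cI_j}m_j^{1/r-1}|E_{ii}|\le LN^{\theta/r}\varepsilon\le1 .
\end{equation}
Moreover, for every level $j$ and coordinate $i$ of the window,
\begin{equation}\label{eq:rowcol}
 \|P_jEe_i\|_r\le\varepsilon\quad\text{if }p_2=r,\qquad
 \|P_jE^*e_i\|_r\le\varepsilon\quad\text{if }p_1'=r .
\end{equation}
The second bound holds because $|\langle Ex,e_i\rangle|\le\varepsilon\|x\|_{r'}$ for $x$
supported on level $j$.

The next two statements are adapted from~\cite[Section~2]{Guo}. Their short proofs are given in
Appendix~\ref{app:basic}. Both rest on the rank--trace inequality
\begin{equation}\label{eq:ranktrace}
 |\tr T|\le\sqrt{\rank T}\,\|T\|_{\HS},
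\end{equation}
where $\|\cdot\|_{\HS}$ is the Hilbert--Schmidt norm.

\begin{lemma}\label{lem:trace}
If $S\subset\cW$ and a matrix $F$ on $H_\cW$ satisfies $\rank(M^{-1}P_S-F)\le2N$, then
\[
 \sqrt{2N}\,\|F\|_{\HS}\ge|S|-|\tr F|-2 .
\]
\end{lemma}

\begin{proposition}\label{prop:equal}
If $p_1'=p_2$, then $a_N(D)\gtrsim N^{-1/2}\Lambda_N^{1/2}$.
\end{proposition}

\section{The selection of rows and columns}\label{sec:lower}

Fix a small error $E$. To treat columns and rows together, put
\[
 V=\begin{cases}
 M^{1/r-1/2}E,&p_2=r,\\
 M^{1/r-1/2}E^*,&p_1'=r<p_2,
 \end{cases}
 \qquad v_i=Ve_i .
\]
In both cases, \eqref{eq:holder}, \eqref{eq:small} and~\eqref{eq:rowcol} give
\begin{equation}\label{eq:V}
 \rank(M^{-1/2}-V)<N,\qquad \|P_jv_i\|_2\le\varepsilon,\qquad\|v_i\|_2\le L^{1/2}\varepsilon .
\end{equation}
Set
\[
 \lambda=\frac16\sqrt{\frac LN},\qquad K=\lceil L/4\rceil .
\]

\begin{lemma}\label{lem:select}
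There are coordinates $i_1,\dots,i_K$ on distinct levels of $\cW$ and Euclidean unit vectors
$u_1,\dots,u_K\in H_\cW$ such that, for every $j\in\cW$,
\begin{itemize}
\item[(a)] the vectors $P_ju_1,\dots,P_ju_K$ are pairwise orthogonal;
\item[(b)] $\sum_k\|P_ju_k\|_2^2\le2$;
\item[(c)] $\langle v_{i_k},P_ju_k\rangle\ge\lambda\|P_ju_k\|_2^2$ for every $k$.
\end{itemize}
In particular, $\langle v_{i_k},u_k\rangle\ge\lambda$ for every $k$.
\end{lemma}

\begin{proof}
Suppose that $n$ pairs $(i_k,u_k)$ with these properties have been chosen, where $0\le n<L/4$.
We construct one more.

\medskip\noindent\textbf{Step 1.}\quad
Let $S$ be the set of levels $j\in\cW$ that contain none of $i_1,\dots,i_n$ and satisfy
$\sum_{k\le n}\|P_ju_k\|_2^2\le1$. These sums add up to $n$ over all levels, so each of the two
conditions excludes at most $n$ levels. Hence $|S|\ge L/2$.

Let $R$ be the orthogonal projection onto the span of the vectors $P_ju_k$ with $j\in S$ and
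$k\le n$. Its rank is at most $L^2\le N$. Each spanning vector lies in a single level of $S$, so
$Q=P_S-R$ is an orthogonal projection that commutes with every $P_j$.

\medskip\noindent\textbf{Step 2.}\quad
We find a coordinate $i$ on a level of $S$ with $\|Qv_i\|_2\ge\lambda$. Put $F=VM^{-1/2}$.
By~\eqref{eq:V}, the matrix
\[
 M^{-1}P_S-QFP_S=P_S(M^{-1}-F)P_S+RFP_S
\]
has rank at most $2N$, and
$\|F\|_{\HS}^2=\sum_{j\in\cW}m_j^{-1}\sum_{i\in\cI_j}\|v_i\|_2^2\le L^2\varepsilon^2$.
By~\eqref{eq:diag}, we have $\sum_i|F_{ii}|\le1$. Using~\eqref{eq:ranktrace}
and~\eqref{eq:small}, we obtain
\[
 |\tr QFP_S|\le|\tr P_SFP_S|+|\tr RFP_S|\le1+L\cdot L\varepsilon\le2 .
\]
Lemma~\ref{lem:trace} now gives $\sqrt{2N}\,\|QFP_S\|_{\HS}\ge L/2-4\ge L/4$, that is,
\[
 \sum_{j\in S}\frac1{m_j}\sum_{i\in\cI_j}\|Qv_i\|_2^2\ge\frac{L^2}{32N}\ge L\lambda^2 .
\]
The left side is a sum of at most $L$ averages, so the required $i$ exists.

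\medskip\noindent\textbf{Step 3.}\quad
Take $i_{n+1}=i$ and $u_{n+1}=u=Qv_i/\|Qv_i\|_2$. The unit vector $u$ is supported on $S$, which
preserves~(b). Since also $Ru=0$, property~(a) is preserved. Finally, $P_ju=QP_ju$, so
\[
 \langle v_i,P_ju\rangle=\langle Qv_i,P_ju\rangle=\|Qv_i\|_2\,\|P_ju\|_2^2 .
\]
This is~(c), and the induction is complete. Summing~(c) over $j$ gives the last assertion.
\end{proof}

\begin{proposition}\label{prop:test}
There is $x\in H_\cW$ with $\|x\|_{p_1,\infty}\le\sqrt2$ such that
$\|P_jEx\|_{p_2}\ge\lambda/4$ for at least $L/32$ levels $j$.
\end{proposition}

\begin{proof}
Let $\sigma_1,\dots,\sigma_K$ be independent uniform signs. Since $|b+a|+|b-a|\ge2|a|$, changing
the sign $\sigma_k$ shows that, for all scalars $a_1,\dots,a_K$ and every $k$,
\begin{equation}\label{eq:flip}
 \mathbb P\Big\{\Big|\sum_l\sigma_la_l\Big|\ge|a_k|\Big\}\ge\frac12 .
\end{equation}

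Suppose first that $p_1'=r<p_2$. For $z\in H_\cW$ and $x=M^{1/r-1/2}z$,
inequality~\eqref{eq:holder} and the definition of $V$ give
\begin{equation}\label{eq:rowtest}
 \|x_j\|_{p_1}\le\|z_j\|_2,\qquad\langle Ex,e_i\rangle=\langle z,v_i\rangle .
\end{equation}
Take $z=\sum_l\sigma_lu_l$. By (a) and~(b), $\|z_j\|_2\le\sqrt2$ for all $j$ and all signs.
By~\eqref{eq:flip}, each event $|\langle z,v_{i_k}\rangle|\ge\lambda$ has probability at least
$1/2$. For some choice of signs, at least $K/2\ge L/8$ of these events occur. The coordinates
$i_k$ lie on distinct levels, so $x$ is as required.

Suppose now that $p_2=r$. Take $x=\sum_l\sigma_le_{i_l}$, so that $\|x\|_{p_1,\infty}=1$ and
$Vx=\sum_l\sigma_lv_{i_l}$. Let $w_j$ be the sum of $\|P_ju_k\|_2^2$ over those $k$ for which
\[
 |\langle Vx,P_ju_k\rangle|\ge\lambda\|P_ju_k\|_2^2 .
\]
By (c) and~\eqref{eq:flip}, each of these inequalities holds with probability at least $1/2$.
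We may therefore fix signs with $\sum_jw_j\ge K/2\ge L/8$. Since $w_j\le2$ by~(b), at least
$L/32$ levels have $w_j\ge1/16$. On these levels, \eqref{eq:holder}, (a) and Bessel's inequality
give
\[
 \|P_jEx\|_r\ge\|P_jVx\|_2\ge\lambda w_j^{1/2}\ge\lambda/4 .\qedhere
\]
\end{proof}

\subsection{The lower bounds}

\begin{theorem}\label{thm:lower}
We have $a_N(D)\gtrsim N^{-1/2}\Lambda_N^{\Gamma_0}$. If $p_1'\ne p_2$, then also
$a_N(D)\gtrsim N^{-1/2}\Lambda_N^{\min\{1/2,\Gamma_1\}}$.
\end{theorem}

\begin{proof}
Let $E$ be a small error. The vector $x$ of Proposition~\ref{prop:test} satisfies
$\|x\|_{p_1,q_1}\lesssim L^{1/q_1}$ and $\|Ex\|_{p_2,q_2}\gtrsim\lambda L^{1/q_2}$. Hence
$\varepsilon\gtrsim N^{-1/2}L^{\Gamma_0}$.

It remains to prove $\varepsilon\gtrsim N^{-1/2}L^{\min\{1/2,t\}}$ for each of the other entries
$t$ of the maxima in~\eqref{eq:Gamma1}. This bound is equivalent to
$\lambda\lesssim L^{(1/2-t)_+}\varepsilon$. If $p_2<p_1'$, the only other entry is $t=1/q_2$,
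and~\eqref{eq:holder} gives
\[
 \lambda\le\|v_{i_1}\|_2\le\|Ee_{i_1}\|_{r,2}\le L^{(1/2-1/q_2)_+}\varepsilon .
\]
If $p_1'<p_2$, the entries $t=0$, $t=1-1/q_1$ and $t=1/q_2-1/2$ are covered, in this order, by
\begin{align*}
 \lambda&\le\|v_{i_1}\|_2\le L^{1/2}\varepsilon,\\
 \lambda&\le\langle u_1,v_{i_1}\rangle\le\varepsilon\|u_1\|_{2,q_1}
   \le L^{(1/q_1-1/2)_+}\varepsilon,\\
 \lambda&\lesssim L^{-1}\|Ex\|_{p_2,1}\le\max_j\|EP_jx\|_{p_2,1}
   \lesssim L^{(1-1/q_2)_+}\varepsilon .
\end{align*}
The first line uses~\eqref{eq:V}, and the second uses~\eqref{eq:rowtest}. The third uses
Proposition~\ref{prop:test} and the triangle inequality in $\ell_1(\ell_{p_2})$.
\end{proof}

\section{Upper bounds from one pair of fine indices}\label{sec:upper}

\begin{theorem}\label{thm:upper}
We have $a_N(D)\lesssim N^{-1/2}\Lambda_N^{\max\{1/2,\Gamma_0\}}$. If $p_1'\ne p_2$, then also
$a_N(D)\lesssim N^{-1/2}\Lambda_N^{\Gamma_1}$.
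\end{theorem}

Both bounds follow from Lemma~\ref{lem:gauss}. It is applied to single levels for the first
bound and to long groups of levels for the second.

\subsection{Gaussian approximation on a group of levels}

For a linear map $T$ on a real Euclidean space, put $w(T)=\mathbb E\|Tg\|$, where $g$ is a
standard Gaussian vector. Let $X,Y$ be finite-dimensional real normed spaces, let
$B:\ell_2^m\to Y$ and $C:X\to\ell_2^n$ be linear, and let $G$ be an $m\times n$ matrix of
independent standard Gaussian variables. Chevet's inequality (\cite{Che}; see
also~\cite[Section~8.7]{Ver}) states that, with an absolute constant,
\begin{equation}\label{eq:chevet}
 \mathbb E\|BGC\|\lesssim\|B\|\,w(C^*)+\|C\|\,w(B).
\end{equation}
For a single level and $\rho=r$, the next lemma is Gluskin's upper bound~\cite{Glu}. The
decoupling in its proof follows~\cite[Lemma~4.2]{Guo}.

\begin{lemma}\label{lem:gauss}
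Fix $r\le\rho<\infty$. Let $J$ be a nonempty finite set of levels with
$\max J\le(\rho/r)\min J$, and let $n\ge1$. There is a matrix $A$ on $H_J$ of rank at most $n$
such that
\[
 \|D_J-A:\ell_2(\ell_{\rho'})\to\ell_\infty(\ell_r)\|\lesssim n^{-1/2},
\]
with a constant independent of $J$ and $n$.
\end{lemma}

\begin{proof}
We may use real scalars, since complexifying a real matrix keeps its rank and at most doubles
this norm. Factor $D_J=BC$ through the Euclidean space $H_J$, where
$C:\ell_2(\ell_{\rho'})\to H_J$ is the identity and $B=D_J:H_J\to\ell_\infty(\ell_r)$. Put
$\tau=m_{\min J}^{1/r}$. Then $\|C\|\le1$ and $\|B\|\le1/\tau$. If $\tau>\sqrt n$, take $A=0$.
Assume from now on that $\tau\le\sqrt n$.

The hypothesis on $J$ gives
\[
 w(C^*)=\mathbb E\|g\|_{\rho,2}\le\sum_{j\in J}\mathbb E\|g_j\|_\rho
 \lesssim m_{\max J}^{1/\rho}\le\tau .
\]
The variables $\xi_j=m_j^{-1}\|g_j\|_r^r$ have a common mean $\mu$, depending only on $r$, and
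variances $O(1/m_j)$. Hence
\[
 w(B)^r\le\mathbb E\max_{j\in J}\xi_j\le\mu+\sum_{j\in J}\mathbb E|\xi_j-\mu|\lesssim1 .
\]

Let $G_1,G_2$ be independent standard Gaussian matrices with $\dim H_J$ rows and $n$ columns.
The matrices $U_\pm=(G_1\pm G_2)/\sqrt2$ are again independent and standard Gaussian, and
\[
 G_1G_1^*-G_2G_2^*=U_+U_-^*+U_-U_+^*,\qquad\mathbb E\,G_2G_2^*=nI .
\]
Put $A=n^{-1}BG_1G_1^*C$, which has rank at most $n$. By Jensen's inequality in $G_2$ and
by~\eqref{eq:chevet} for $U_+$,
\[
 n\,\mathbb E\|D_J-A\|\le2\,\mathbb E\|BU_+U_-^*C\|
 \lesssim\|B\|\,\mathbb E\,w(C^*U_-)+w(B)\,\mathbb E\|U_-^*C\| .
\]
For fixed $y\in\mathbb R^n$, the vector $U_-y$ is distributed as $\|y\|_2\,g$, so
$\mathbb E\,w(C^*U_-)\le\sqrt n\,w(C^*)$. A second use of~\eqref{eq:chevet} gives
$\mathbb E\|U_-^*C\|\lesssim w(C^*)+\sqrt n$. Thus
$n\,\mathbb E\|D_J-A\|\lesssim\sqrt n+\tau\lesssim\sqrt n$, and some realization of $A$ is as
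required.
\end{proof}

\subsection{Distribution of the rank}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Let $\cV=\{j:N/4<m_j\le N^{r/2}\}$, so that $|\cV|\asymp\Lambda_N$. The levels below $\cV$ have
total dimension less than $N/2$, and we keep $D$ unchanged on them. By~\eqref{eq:tail}, dropping
the levels above $\cV$ costs $O(N^{-1/2})$. Both exponents in the theorem are nonnegative, so it
remains to approximate $D_\cV$ with rank at most $N/2$.

For the first bound, apply Lemma~\ref{lem:gauss} to each level of $\cV$ separately, with
$\rho=r$ and $n=\lfloor N/(2|\cV|)\rfloor$. The error $E$ is block diagonal. Since $p_1\le r'$
and $r\le p_2$, it satisfies $\|P_jEx\|_{p_2}\lesssim(\Lambda_N/N)^{1/2}\|x_j\|_{p_1}$.
By~\eqref{eq:holder},
\[
 \|E\|\lesssim N^{-1/2}\Lambda_N^{1/2+(1/q_2-1/q_1)_+}=N^{-1/2}\Lambda_N^{\max\{1/2,\Gamma_0\}}.
\]

For the second bound, fix a finite $\rho$ with $r<\rho\le\max\{p_1',p_2\}$. The intervals
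$[(\rho/r)^k,(\rho/r)^{k+1})$, $k\ge0$, divide $\cV$ into $\kappa$ nonempty groups. The number
$\kappa$ is bounded, because $\max\cV/\min\cV\to r/2$. Apply Lemma~\ref{lem:gauss} to each group
with $n=\lfloor N/(2\kappa)\rfloor$, and let $A$ be the direct sum of the approximants. Then
$\rank A\le N/2$, and finite-dimensional duality gives
\[
 \|D_\cV-A^*:\ell_1(\ell_{r'})\to\ell_2(\ell_\rho)\|
 =\|D_\cV-A:\ell_2(\ell_{\rho'})\to\ell_\infty(\ell_r)\|\lesssim N^{-1/2}.
\]
If $p_2=r$, then $p_1\le\rho'$, and we use $A$. By~\eqref{eq:holder}, passing from the outer
indices $(2,\infty)$ to $(q_1,q_2)$ costs the factor $|\cV|^{(1/2-1/q_1)_++1/q_2}$. If $p_1'=r$,
then $\rho\le p_2$, and we use $A^*$. Passing from $(1,2)$ to $(q_1,q_2)$ costs
$|\cV|^{(1-1/q_1)_++(1/q_2-1/2)_+}$. In each case the factor is $|\cV|^{\Gamma_1}$.
\end{proof}

\section{From sequence spaces to domains}\label{sec:final}

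\begin{theorem}\label{thm:seq}
With $\Gamma$ as in~\eqref{eq:Gamma}, we have $a_N(D)\asymp N^{-1/2}\Lambda_N^\Gamma$ for all
$N\ge1$.
\end{theorem}

\begin{proof}
If $q_1\ge q_2$, then $\Gamma_0\ge1/2$, and Theorems~\ref{thm:lower} and~\ref{thm:upper} both
give the exponent $\Gamma_0$. If $q_1<q_2$, then $\Gamma_0<1/2$. For $p_1'\ne p_2$, the same two
theorems give $\min\{1/2,\Gamma_1\}$. For $p_1'=p_2$, Proposition~\ref{prop:equal} and
Theorem~\ref{thm:upper} give $1/2$.
\end{proof}

\subsection{Bounded Lipschitz domains}

We need the following facts, which hold for all $s\in\mathbb R$ and $0<p,q\le\infty$.
\begin{itemize}
\item[(i)] There is a bounded linear extension operator
$\mathcal E:B^s_{p,q}(\Omega)\to B^s_{p,q}(\mathbb R^d)$; see~\cite{Ryc}.
\item[(ii)] Multiplication by $\chi\in C_c^\infty(\mathbb R^d)$ is bounded on
$B^s_{p,q}(\mathbb R^d)$; see~\cite[Section~2.8.2]{Tri83}. If $\chi$ is supported in $\Omega$,
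it follows that $f\mapsto\chi f$ is bounded from $B^s_{p,q}(\Omega)$ to $B^s_{p,q}(\mathbb R^d)$.
\item[(iii)] Take a compactly supported orthonormal Daubechies basis of sufficiently high order.
Let $\Psi_j$ be the set of its elements at scale $2^{-j}$, with the scaling functions included in
$\Psi_0$. Then $f\mapsto c=(\langle f,\psi\rangle)_\psi$ is an isomorphism of
$B^s_{p,q}(\mathbb R^d)$ onto the space of all sequences with finite quasi-norm
\[
 \Big\|\Big(2^{j(s+d/2-d/p)}\|(c_\psi)_{\psi\in\Psi_j}\|_p\Big)_{j\ge0}\Big\|_q .
\]
Its inverse is $c\mapsto\sum c_\psi\psi$, with unconditional convergence in $\mathcal S'$;
see~\cite[Theorem~1.20]{Tri08}.
\end{itemize}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Use one wavelet basis for both spaces, and put $\omega_k(j)=2^{j(s_k+d/2-d/p_k)}$ for $k=1,2$.
By~\eqref{eq:gap}, $\omega_2(j)/\omega_1(j)=m_j^{-1/r}$. Fix $\chi\in C_c^\infty(\Omega)$ equal
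to one on some cube. Counting lattice translates, we find an integer $h\ge0$ with two properties
for every $j\ge0$. First, the set $\mathcal H_j$ of elements of $\Psi_j$ whose supports meet
$\Omega$ has at most $m_{j+h}$ members. Second, there is a set $\mathcal K_j$ of $m_j$ elements
of $\Psi_{j+h}$ supported in the cube.

Identify $\mathcal H_j$ with a subset of $\cI_{j+h}$. Let $T_1f$ have the coordinate
$\omega_1(j)\langle\mathcal Ef,\psi\rangle$ at $\psi\in\mathcal H_j$, and zero coordinates
elsewhere. Put
\[
 T_2y=\sum_j\sum_{\psi\in\mathcal H_j}\omega_2(j)^{-1}y_\psi\,\psi|_\Omega .
\]
By (i) and~(iii), the maps $T_1:B^{s_1}_{p_1,q_1}(\Omega)\to\ell_{q_1}(\ell_{p_1})$ and
$T_2:\ell_{q_2}(\ell_{p_2})\to B^{s_2}_{p_2,q_2}(\Omega)$ are bounded. The omitted wavelets
vanish on $\Omega$, so $T_2DT_1f=m_h^{-1/r}f$. Hence $I_\Omega$ is well defined and compact, and
$a_N(I_\Omega)\lesssim a_N(D)$.

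For the reverse inequality, identify $\mathcal K_j$ with $\cI_j$ and put
\[
 T_3x=\sum_j\sum_{\psi\in\mathcal K_j}\omega_1(j+h)^{-1}x_\psi\,\psi|_\Omega,\qquad
 (T_4f)_\psi=\omega_2(j+h)\langle\chi f,\psi\rangle\quad(\psi\in\mathcal K_j).
\]
By (ii) and~(iii), the maps $T_3:\ell_{q_1}(\ell_{p_1})\to B^{s_1}_{p_1,q_1}(\Omega)$ and
$T_4:B^{s_2}_{p_2,q_2}(\Omega)\to\ell_{q_2}(\ell_{p_2})$ are bounded. Since $\chi\psi=\psi$ for
$\psi\in\mathcal K_j$, we have $T_4I_\Omega T_3=m_h^{-1/r}D$. Thus
$a_N(D)\lesssim a_N(I_\Omega)$, and Theorem~\ref{thm:seq} completes the proof.
\end{proof}

\appendix

\section{Basic trace estimates}\label{app:basic}

Inequality~\eqref{eq:ranktrace} is the Cauchy--Schwarz inequality for $\tr T=\tr\Pi T$, where
$\Pi$ is the orthogonal projection onto the range of $T$.

\begin{proof}[Proof of Lemma~\ref{lem:trace}]
We have $\tr M^{-1}P_S=|S|$ and $\|M^{-1}P_S\|_{\HS}^2=\sum_{j\in S}m_j^{-1}\le2/N$.
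Applying~\eqref{eq:ranktrace} to $M^{-1}P_S-F$ gives
\[
 |S|-|\tr F|\le\sqrt{2N}\,\big(\sqrt{2/N}+\|F\|_{\HS}\big).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:equal}]
Let $E$ be a small error. Both bounds in~\eqref{eq:rowcol} are available. By~\eqref{eq:holder},
the $m_k$ columns of the block $P_jEP_k$ have Euclidean norm at most
$m_j^{1/2-1/r}\varepsilon$, and its $m_j$ rows have Euclidean norm at most
$m_k^{1/2-1/r}\varepsilon$. Therefore
\[
 \|P_jEP_k\|_{\HS}^2\le m_jm_k\max\{m_j,m_k\}^{-2/r}\varepsilon^2 .
\]
Put $F=M^aEM^a$, where $2a=1/r-1$. Then $\rank(M^{-1}-F)<N$, we have $|\tr F|\le1$
by~\eqref{eq:diag}, and
\[
 \|F\|_{\HS}^2\le\varepsilon^2\sum_{j,k\in\cW}2^{-d|j-k|/r}\lesssim L\varepsilon^2 .
\]
Lemma~\ref{lem:trace} with $S=\cW$ gives $L-3\lesssim\sqrt{NL}\,\varepsilon$, so
$\varepsilon\gtrsim N^{-1/2}L^{1/2}$.
\end{proof}

\end{document}
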